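\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\ve{\varepsilon}
\def\I{{\cal I}}
\def\O{{\cal O}}
\def\C{{\cal C}}
\def\L{{\bf L}}
\def\dm{\diamondsuit}
\def\v{\vskip 1em}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\endproof{\hfill$\square$\par}

\begin{document}
\title{\bf Convergence and Non-Convergence of the Vanishing Buffer Limit for Traffic Flow at an Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Nordli conjectured that, at a single intersection and for initial data of bounded variation, traffic flows with a buffer of vanishing size converge to the solution determined by their Limit Riemann Solver (LRS). We show that this is false, already for four identical roads and smooth data of arbitrarily small variation. On the other hand, at every junction and for all measurable data, convergence to an LRS solution holds along subsequences, and for generic data the whole family converges. Among junctions whose outgoing roads have enough capacity, we determine exactly those for which the conjecture is true.
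\end{abstract}

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of cars on a road solves a conservation law
\bel{LWR}\rho_t+f(\rho)_x~=~0.\eeq
Where several roads meet, these equations are coupled by boundary conditions, which encode the fractions $\theta_{ij}$ of drivers turning from road $i$ into road $j$ and the priorities of the incoming roads. Such conditions are usually given by a Riemann solver \cite{CGP,GP,HR}. The resulting Cauchy problem is delicate. Lipschitz dependence on the data can fail \cite{CGP}. Bressan and Yu \cite{BY}, who allow the turning preferences to vary, found examples of nonuniqueness for merely measurable data, and for data of small variation on networks with several nodes. Bressan and Nguyen \cite{BN1} obtained a well posed model by placing a buffer of finite size at the node.

Bressan and Nordli \cite{BN2} let the size of this buffer tend to zero. For data which are constant on each road they proved convergence, and identified the limit by an explicit {\it Limit Riemann Solver} (LRS). They conjectured that, at a single node, convergence to the solution determined by (LRS) holds for all data of bounded variation. Later, Delle Monache, Goatin and Piccoli \cite{DGP} studied the same solver and constructed solutions by front tracking, for BV data and junctions with at most two incoming and two outgoing roads. Well-posedness for simple merges and diverges is treated in \cite{HPS}. We know of no earlier result on the vanishing buffer limit beyond Riemann data.

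This paper settles the conjecture in the negative, and describes what remains true. The turning preferences are positive constants, as in the convergence theorem of \cite{BN2}.
\begin{itemize}
\item[(i)] At every junction and for all measurable data, the solutions with buffer are relatively compact, and each limit point is an LRS solution.
\item[(ii)] For an open set of junctions there are smooth data, with arbitrarily small total variation, for which the limit does not exist, whatever the initial queues. For these data the LRS solution is not unique.
\item[(iii)] Assume that the outgoing roads have enough capacity for the maximal inflow. Then the conjecture holds if and only if all incoming roads have the same turning preferences, or their priorities are proportional to their capacities. In both cases it holds for all measurable data.
\item[(iv)] At every junction, the limit exists for almost all piecewise constant data, and for generic data in the sense of Baire.
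\end{itemize}
Without the assumption on capacities we have sufficient conditions for convergence and for its failure, but they do not cover all junctions.

The proofs use the Lax--Hopf formula to replace each road by one scalar queue. For triangular fluxes this reduction is familiar from link transmission models \cite{HPS,J}, and the same formula underlies \cite{BN1}. The idea of clearing the incoming roads one after the other, used in Sections 4 and 7, comes from \cite{BN2}. The polyhedral Lyapunov function in Section 6 is modeled on those used for the Skorokhod problem of processor sharing \cite{DR}.

\section{Statement of the main results}

The incoming roads $i\in\I=\{1,\dots,m\}$ are parametrized by $x\le0$, and the outgoing roads $j\in\O=\{m+1,\dots,m+n\}$ by $x\ge 0$. On road $k$ we consider
\bel{CP}\rho_t+f_k(\rho)_x~=~0,\qquad \rho(0,x)~=~\rho_k^\dm(x)\in[0,\rho_k^{jam}],\eeq
where
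\bel{fk} f_k\in\C^2,\qquad f_k(0)=f_k(\rho_k^{jam})=0,\qquad f_k''<0\quad\hbox{on }[0,\rho_k^{jam}].\eeq
The maximum $f_k^{max}$ of $f_k$ is attained at $\rho_k^{max}$. States $\rho\le\rho_k^{max}$ are called {\bf free}, and states $\rho\ge\rho_k^{max}$ {\bf congested}. A {\bf junction} consists of these fluxes and of constants $\theta_{ij},c_i,M>0$ with
\bel{th}\sum_{j\in\O}\theta_{ij}~=~1,\qquad c_iM~>~f_i^{max}\qquad\hbox{for all } i\in\I.\eeq

By a solution on road $k$ we mean an entropy solution of (\ref{CP}) in the open quadrant, with values in $[0,\rho_k^{jam}]$, continuous in time with values in $\L^1_{loc}$. It has a strong trace $\bar\rho_k(t)$ at $x=0$, attained in $\L^1_{loc}(dt)$, see \cite{P}. We write $\bar f_k=f_k(\bar\rho_k)$. The largest flux available at the node is
\[
\omega_i~=~f_i\big(\min\{\bar\rho_i,\rho_i^{max}\}\big),\quad i\in\I,\qquad\qquad
\omega_j~=~f_j\big(\max\{\bar\rho_j,\rho_j^{max}\}\big),\quad j\in\O .
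\]
Thus $\bar f_k\le\omega_k\le f_k^{max}$. We compare two coupling conditions, both required for a.e.~$t$.
\v
{\bf Junction with buffer of size $M\ve$.} {\it There are Lipschitz queues $q_j(t)\ge0$, $j\in\O$, such that, setting $s=M-\ve^{-1}\sum_j q_j$,
\bel{SBJ}
\bar f_i=\min\{\omega_i,c_is\},\qquad \dot q_j=\sum_i\theta_{ij}\bar f_i-\bar f_j,\qquad
\bar f_j=\begin{cases}\omega_j&\hbox{if }q_j>0,\\ \min\{\omega_j,\sum_i\theta_{ij}\bar f_i\}&\hbox{if }q_j=0.\end{cases}
\eeq}

By \cite{BN1}, this problem has a unique solution $\rho^\ve$ for all measurable data and all initial queues with $\sum_jq_j(0)<M\ve$. The initial queues may depend on $\ve$ in any way. Since fluxes are nonnegative, $0\le s\le M$.
\v
{\bf Limit Riemann Solver.} {\it For a vector $\omega=(\omega_k)$ set $\gamma_i(s;\omega)=\min\{c_is,\omega_i\}$ and
\bel{bars}\bar s(\omega)~=~\max\Big\{s\in[0,M]\,;~\sum_i\theta_{ij}\gamma_i(s;\omega)\le\omega_j~\hbox{ for all }j\in\O\Big\},\eeq
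\[\Lambda_i(\omega)=\gamma_i(\bar s(\omega);\omega),\qquad \Lambda_j(\omega)=\sum_i\theta_{ij}\Lambda_i(\omega).\]
A family $(\rho_k)$ of solutions on the roads is an {\bf LRS solution} if $\bar f_k(t)=\Lambda_k(\omega(t))$ for all $k$.}
\v
The last condition says that the traces are left unchanged by the solver of \cite{BN2}. We shall often use that
\bel{act}\bar s(\omega)<M\qquad\Longrightarrow\qquad \Lambda_j(\omega)=\omega_j\quad\hbox{for some }j\in\O.\eeq

Convergence of solutions is understood in $\C([0,T];\L^1_{loc})$, on every closed half line and for every $T$. Two solutions with the same data coincide for $|x|>\hat\lambda t$, where $\hat\lambda=\max_k\|f_k'\|_\infty$. For fixed data one thus has convergence in $\L^1$ on the whole network.

Our first result needs no regularity of the data.
\v
{\bf Theorem 1.} {\it Let $\ve_\nu\to0$, and let $\rho^{\dm,\nu}\to\rho^\dm$ in $\L^1_{loc}$ be measurable initial data. Call $\rho^\nu$ the solution with buffer of size $M\ve_\nu$, data $\rho^{\dm,\nu}$ and arbitrary initial queues. Then a subsequence of $\rho^\nu$ converges to an LRS solution with data $\rho^\dm$.

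In particular, LRS solutions exist for all measurable data. If the LRS solution is unique, then $\rho^\ve$ converges to it as $\ve\to0$.}
\v
The passage to a subsequence cannot be avoided.
\v
{\bf Theorem 2.} {\it Assume that two incoming roads, say $1$ and $2$, have different turning preferences, $(\theta_{1j})_{j}\ne(\theta_{2j})_{j}$, and that
\bel{H} s^*~\doteq~{f_1^{max}\over c_1}~<~{f_2^{max}\over c_2}\,,\qquad\quad \theta_{1j}f_1^{max}+\theta_{2j}c_2s^*~<~f_j^{max}\quad\hbox{for all }j\in\O.\eeq
Let $T>0$ and a sequence $\ve_\nu\to0$ be given. Then there exist initial data with the following properties.
\begin{itemize}
\item[(i)] They are $\C^1$, and $\C^\infty$ if the fluxes are. They are constant on all roads but two, and their total variation is as small as we wish.
\item[(ii)] For every choice of the initial queues and every $t\ge T$, the sequence $\rho^{\ve_\nu}(t,\cdot)$ does not converge, even weakly.
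\item[(iii)] They admit at least two LRS solutions.
\end{itemize}}
\v
At two classes of junctions this phenomenon never occurs. We say that a junction has {\bf enough outgoing capacity} if
\bel{cap}\sum_i\theta_{ij}f_i^{max}~\le~f_j^{max}\qquad\hbox{for all }j\in\O.\eeq
Outgoing roads can of course still be congested.
\v
{\bf Theorem 3.} {\it Assume one of the following.
\begin{itemize}
\item[(a)] The preferences $\theta_{ij}$ do not depend on $i$. (This includes the cases $m=1$ and $n=1$.)
\item[(b)] Condition (\ref{cap}) holds, and $f_i^{max}/c_i$ does not depend on $i$.
\end{itemize}
Then for all measurable data the LRS solution $\rho$ is unique, and $\rho^\ve\to\rho$. In case (b) there is a constant $C$, depending only on the junction, such that
\bel{rate}\Big|\int_J\big(\rho_k^\ve(t,x)-\rho_k(t,x)\big)\,dx\Big|~\le~C\ve\eeq
for every road $k$, every interval $J$ on this road, and all $t\ge0$.}
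\v
The order in (\ref{rate}) is optimal, as one sees by releasing $M\ve/2$ cars from the buffer onto empty roads. Theorems 2 and 3 combine into a characterization.
\v
{\bf Corollary (range of validity of the conjecture).} {\it For a junction satisfying (\ref{cap}), the following are equivalent.
\begin{itemize}
\item[(1)] For all BV data, the solutions $\rho^\ve$ with initially empty buffer converge as $\ve\to0$.
\item[(2)] For all BV data the LRS solution is unique.
\item[(3)] For all measurable data the LRS solution is unique and is the limit of $\rho^\ve$.
\item[(4)] Either $\theta_{ij}$ or $f_i^{max}/c_i$ is independent of $i$.
\end{itemize}
Moreover, a matrix $(\theta_{ij})$ has property (1) for all fluxes and priorities if and only if it has rank one.}
\v
{\bf Proof of the Corollary.} By Theorem 3, (4) implies (3), and (3) implies (1) and (2). Suppose that (4) fails. Then some two incoming roads differ both in their preferences and in their ratios $f_i^{max}/c_i$. Otherwise, two roads with different ratios would share their preferences, and so would any third road, because its ratio differs from one of the two. For these two roads (\ref{H}) follows from (\ref{cap}), since $c_2s^*<f_2^{max}$. By Theorem 2, both (1) and (2) fail.

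Rank one means that (a) holds. If the rank is larger, we choose the fluxes and priorities so that (\ref{cap}) holds and (4) fails.\endproof
\v
{\bf Remark 1.} Let $m=n=2$, let all four roads have the flux $\rho(1-\rho)$, and let $\theta_{13}=\theta_{24}=p$, $\theta_{14}=\theta_{23}=1-p$. Then (\ref{cap}) holds. The conjecture is true if $p=1/2$ or $c_1=c_2$, and false in all other cases.
\v
Our last result shows that the data of Theorem 2 are exceptional. For $0<K\le\infty$, call $X_K$ the set of initial data with total variation $\le K$. It is a complete metric space for the topology of $\L^1_{loc}$.
\v
{\bf Theorem 4.} {\it Consider any junction.
\begin{itemize}
\item[(i)] Take piecewise constant data with finitely many jumps, and fix the values of the constant states. For Lebesgue almost every position of the jumps, the LRS solution is unique, and hence is the limit of $\rho^\ve$. If the fluxes are real analytic, this holds for every position.
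\item[(ii)] For all data in a dense $G_\delta$ subset of $X_K$, the family $\rho^\ve$ converges to an LRS solution which does not depend on the initial queues.
\end{itemize}}
\v
The convergence theorem of \cite{BN2} is the case of (i) with no jumps. After some preliminaries in Section 3, the four theorems are proved in Sections 4--7.

\section{The Cauchy problem on a single road}

The substitution $x\mapsto-x$, $\rho\mapsto\rho^{jam}-\rho$ turns an outgoing road into an incoming one, with flux $f(\rho^{jam}-\cdot)$, and does not change $\bar f$ or $\omega$. It therefore suffices to treat an incoming road, whose index we drop.

Extend $f$ to a $\C^2$ function on $\mathbb R$, with $f''$ between two negative constants, and set
\[ r=(f')^{-1},\qquad L(p)=\max_{\rho}\{f(\rho)-p\rho\}=f(r(p))-p\,r(p).\]
Then $L$ is uniformly convex and $L'=-r$. For a solution $\rho$, define
\[F(t)=\int_0^t\bar f(\tau)\,d\tau,\qquad V(t,x)=F(t)+\int_x^0\rho(t,y)\,dy,\qquad V^\dm(x)=V(0,x).\]
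One has $V_x=-\rho$ and $V_t=f(\rho)$. We recall the Lax--Hopf formula (see \cite{BN1,LF}): for $t>0$ and $x<0$,
\bel{LH}
V(t,x)=\min\left\{\min_{y\le0}\Big[V^\dm(y)+tL\Big({x-y\over t}\Big)\Big],~\min_{0\le\tau<t}\Big[F(\tau)+(t-\tau)L\Big({x\over t-\tau}\Big)\Big]\right\}.
\eeq
Indeed, $V_t+pV_x\le L(p)$ for every $p$, with equality along the extremal backward characteristics, which are straight lines reaching the boundary of the quadrant \cite{D}. In particular, $\rho^\dm$ and $F$ determine the solution, and two solutions with the same initial data satisfy
\bel{VF}\sup|V-\tilde V|~\le~\sup|F-\tilde F|.\eeq

The number of cars that would leave the road by time $t$, if the exit were unobstructed, is
\bel{A}A(t)~=~\min_{y\le0}\big[V^\dm(y)+tL(-y/t)\big],\qquad A(0)=0.\eeq
It depends only on the initial data. The $y$-derivative of the bracket is $r(-y/t)-\rho^\dm(y)$, so every minimizer satisfies $0\le r(-y/t)\le\rho^{max}$, and hence $|y|\le\hat\lambda t$. The $t$-derivative of the bracket is $f(r(-y/t))$. Therefore $A$ is Lipschitz, and at each point $t>0$ of differentiability every minimizer $y$ gives
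\bel{a}a(t)~\doteq~\dot A(t)~=~f(r(-y/t))~\in~[0,f^{max}].\eeq
The next lemma shows that the node sees the road only through the {\bf backlog}
\[Q(t)~\doteq~A(t)-F(t).\]

{\bf Lemma 1.} {\it One has $Q\ge0$ and, for a.e.~$t$,
\bel{om}\omega(t)=f^{max}\quad\hbox{if }Q(t)>0,\qquad\qquad \omega(t)=\bar f(t)=a(t)\quad\hbox{if }Q(t)=0.\eeq
In particular $\omega\ge a$.}
\v
{\bf Proof.} Letting $x\to0$ in (\ref{LH}) gives $F\le A$. If $Q(t_0)>0$, then near $(t_0,0)$ the function $V$ is given by the second minimum in (\ref{LH}). At its points of differentiability, $\rho=r(x/(t-\tau))>\rho^{max}$. Hence the trace is congested near $t_0$, and $\omega=f^{max}$.

If $Q(t)=0$, let $y$ be a minimizer in (\ref{A}) and $p=-y/t$. By (\ref{LH}), as $h\to0+$,
\[{1\over h}\int_{-h}^0\rho(t,x)\,dx~=~{V(t,-h)-A(t)\over h}~\le~{t\over h}\big[L(p-h/t)-L(p)\big]~\longrightarrow~r(p)\le\rho^{max}.\]
So a.e.~on $\{Q=0\}$ the trace is free and $\omega=\bar f$. Also $\dot Q=a-\bar f$ vanishes a.e.~on this set.\endproof
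\v
{\bf Lemma 2.} {\it Let $\rho^\nu$ be solutions whose initial data converge to $\rho^\dm$ in $\L^1_{loc}$. A subsequence converges to a solution $\rho$ with data $\rho^\dm$, and $F^\nu\to F$, $A^\nu\to A$ locally uniformly. If $A$ is differentiable at $t_0>0$, then for each $\delta>0$ there is $h>0$ such that, for all large $\nu$,
\bel{anu}|a^\nu(t)-a(t_0)|\le\delta\qquad\hbox{for a.e. }t\in[t_0,t_0+h].\eeq}

{\bf Proof.} The functions $V^\nu$ are uniformly Lipschitz, so a subsequence converges locally uniformly. The characteristic giving the minimum in (\ref{LH}) has duration at least $\min\{t,|x|/\hat\lambda\}$. Hence the $V^\nu$ are uniformly semiconcave in $x$ on compact subsets of the open quadrant, and $\rho^\nu=-V^\nu_x$ converges in $\L^1_{loc}$, locally uniformly for $t>0$. Near $t=0$ we use the $\L^1$ contraction in the region $x<-\hat\lambda t$. The limit is an entropy solution, and its function $V$ is the limit of the $V^\nu$. Thus $F^\nu\to F$, while $A^\nu\to A$ by (\ref{A}).

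If $t_\nu\to t_0$, minimizers for $A^\nu(t_\nu)$ accumulate only at minimizers for $A(t_0)$. So (\ref{anu}) follows from (\ref{a}).\endproof
\v
We now have functions $F_k,A_k,a_k,Q_k$ for every road. For a solution with buffer, since $\dot q_j=0$ a.e.~on $\{q_j=0\}$, the conditions (\ref{SBJ}) give
\bel{Fj}F_j(t)~=~\sum_i\theta_{ij}F_i(t)+q_j(0)-q_j(t),\eeq
\bel{sdot}\ve\dot s~=~\sum_{j\,:\,q_j>0}\Big(\omega_j-\sum_i\theta_{ij}\bar f_i\Big).\eeq
The last sum has at least one term whenever $s<M$.

\section{Proof of Theorem 1}

The main point is a lower bound on $s^\nu$, which prevents the buffer from throttling the flow more than (LRS) does.
\v
{\bf 1.} By Lemma 2 we may assume that $\rho^\nu\to\rho$. By (\ref{Fj}), the limit satisfies $F_j=\sum_i\theta_{ij}F_i$. Fix $t_0>0$ at which all $F_k,A_k$ are differentiable, $\dot F_k=\bar f_k$, and (\ref{om}) holds. Almost every time has these properties. Write
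\[\omega^0=\omega(t_0),\qquad\gamma_i(\cdot)=\gamma_i(\cdot\,;\omega^0),\qquad s_i=\omega_i^0/c_i,\qquad\hat s=\min\big\{\bar s(\omega^0),\,\max_is_i\big\}.\]
Then $\hat s<M$ and $\gamma_i(\hat s)=\Lambda_i(\omega^0)$. For each $\delta>0$ there is $h>0$ such that, for large $\nu$ and a.e.~in $[t_0,t_0+h]$,
\bel{loc}\omega_k^\nu\ge\omega_k^0-\delta\quad\hbox{for all }k,\qquad\qquad a_k^\nu\le\omega_k^0+\delta\quad\hbox{if }Q_k(t_0)=0.\eeq
If $Q_k(t_0)=0$, this follows from (\ref{anu}) and Lemma 1. If $Q_k(t_0)>0$, then $Q_k^\nu>0$ near $t_0$, so that $\omega^\nu_k=f_k^{max}$.
\v
{\bf 2.} Call a level $\sigma\ge 0$ {\it sustained} if there are $h>0$ and times $t_\nu\ge t_0$, with $t_\nu\to t_0$, such that $s^\nu\ge\sigma$ on $[t_\nu,t_0+h]$ for all large $\nu$. The level $0$ is sustained. Let $\sigma^*$ be the supremum of the sustained levels. We claim that $\sigma^*\ge\hat s$.

Suppose that $\sigma^*<\hat s$. Then $\gamma_i(\sigma^*)<\gamma_i(\hat s)$ for at least one $i$. Since all $\theta_{ij}$ are positive, there is $\eta>0$ with
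\bel{gap}\sum_i\theta_{ij}\gamma_i(\sigma^*)~\le~\omega_j^0-(m+2)\eta\qquad\hbox{for all }j\in\O.\eeq
Consider a road $i$ with $s_i<\sigma^*$. We show that, on intervals $[t_\nu,t_0+h]$ of the above kind,
\bel{fi}\bar f_i^\nu~\le~\omega_i^0+\eta~=~\gamma_i(\sigma^*)+\eta.\eeq
This is clear if $\omega_i^0=f_i^{max}$. Otherwise $Q_i(t_0)=0$. Choose a sustained level $\sigma>s_i$, and $\delta\in\,]0,\eta]$ with $\omega_i^0+2\delta\le\min\{f_i^{max},c_i\sigma\}$. By (\ref{loc}) and Lemma 1, $\dot Q_i^\nu\le-\delta$ wherever $Q_i^\nu>0$ in $[t_\nu,t_0+h]$. Since $Q_i^\nu(t_\nu)\to0$, the backlog vanishes after a further time $o(1)$. From then on $\bar f_i^\nu=a_i^\nu$, which gives (\ref{fi}) after increasing $t_\nu$.

For the other incoming roads, $\gamma_i(\sigma^*)=c_i\sigma^*$ and $\bar f_i^\nu\le c_is^\nu$. Choose $\eta'>0$ with $\sigma^*+\eta'<M$ and $c_i\eta'\le\eta$ for all $i$. On a common interval $[t_\nu,t_0+h]$ we then have $\bar f_i^\nu\le\gamma_i(\sigma^*)+\eta$ for every $i$, whenever $s^\nu\le\sigma^*+\eta'$. By (\ref{sdot}), (\ref{loc}) and (\ref{gap}),
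\[s^\nu\le\sigma^*+\eta'\qquad\Longrightarrow\qquad\ve_\nu\dot s^\nu\ge\eta .\]
Hence $s^\nu\ge\sigma^*+\eta'$ on $[t_\nu+M\ve_\nu/\eta,\,t_0+h]$. This contradicts the definition of $\sigma^*$.
\v
{\bf 3.} For every sustained $\sigma$ and every $\delta>0$, we have $\bar f_i^\nu\ge\min\{\omega_i^0-\delta,c_i\sigma\}$ on intervals $[t_\nu,t_0+h]$. Integrating, letting $\nu\to\infty$ and differentiating at $t_0$, we deduce from step 2 that
\bel{low}\bar f_i(t_0)~\ge~\gamma_i(\hat s)~=~\Lambda_i(\omega^0)\qquad\hbox{for all }i\in\I.\eeq
If $\bar s(\omega^0)=M$, then $\Lambda_i(\omega^0)=\omega_i^0\ge\bar f_i(t_0)$, and equality holds. Otherwise (\ref{act}) gives an index $j$ with
\[\sum_i\theta_{ij}\Lambda_i(\omega^0)~=~\omega_j^0~\ge~\bar f_j(t_0)~=~\sum_i\theta_{ij}\bar f_i(t_0).\]
Since $\theta_{ij}>0$, equality holds in (\ref{low}) again. Thus $\rho$ is an LRS solution.\endproof

\section{Proof of Theorem 2}

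The problem is invariant under a common dilation of $t,x,\ve$ and $q$, so we may take $T=4$. We first reduce the dynamics to a planar system, controlled by the data on two outgoing roads. One train of small oscillations then erases the effect of the initial queues. A second one drives the solution toward one of two different limits, depending on $\ve$.

Constants $C,c>0$, and those implied in $O(\cdot)$, depend only on the junction and on the number $b$ chosen in step 5. Throughout, $\ve$ is sufficiently small. We write $z^\pm=\max\{\pm z,0\}$.
\v
{\bf 1.} For $j\in\O$ set
\[g_j(s)=\sum_{i=1,2}\theta_{ij}\min\{f_i^{max},c_is\},\qquad \alpha_j=\theta_{1j}c_1+\theta_{2j}c_2,\qquad\beta_j=\theta_{2j}c_2,\qquad\kappa_j={\beta_j\over\alpha_j}.\]
Let $q^*=M-s^*>0$ and $\beta=\min_j\beta_j$. By (\ref{H}) we can fix $0<\xi_0<\min\{s^*,q^*,1\}$ such that $g_j(s^*+\xi_0)<f_j^{max}$ and
\[g_j(s^*+\xi)-g_j(s^*)~=~G_j(\xi)~\doteq~\beta_j\xi^+-\alpha_j\xi^-\qquad\hbox{for }-s^*\le\xi\le\xi_0.\]
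The two vectors of preferences are different and have the same sum, so the $\kappa_j$ are not all equal. Choose two outgoing roads, which we simply call $3$ and $4$, with
\[0~<~\kappa_4~<~\kappa_3~<~1.\]

On roads $1,2$ we take constant congested data, and on the other outgoing roads $j\neq 3,4$ constant free data. On all of these $\omega_k\equiv a_k\equiv f_k^{max}$. The remaining incoming roads are empty. Therefore $\sum_i\theta_{ij}\bar f_i=g_j(s)$. On roads $3,4$ we choose the data so that
\bel{aj}a_j(t)~=~g_j(s^*)+G_j(\sigma_j(t)),\qquad j=3,4.\eeq
The controls $\sigma_j$ will be supported in $[1,4]$, with $G_j(\sigma_j(\cdot))$ of class $\C^\infty$ and as small in $\C^1$ as we wish. In particular $|\sigma|\doteq\max\{|\sigma_3|,|\sigma_4|\}\le\xi_0/2$.

To realize (\ref{aj}), let $R(\tau)>\rho_j^{max}$ be the state whose flux is the right hand side of (\ref{aj}) at time $\tau$. Since $\dot R$ is small and compactly supported, the segments $x=(t-\tau)f_j'(R(\tau))$, $0\le t\le\tau$, foliate the quadrant. Assigning the value $R(\tau)$ on each of them gives a classical solution. Its initial datum, defined by
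\[\rho_j^\dm\big(-\tau f_j'(R(\tau))\big)~=~R(\tau),\]
has the properties in (i). For this solution $\omega_j<f_j^{max}$. Hence $Q_j\equiv0$ by Lemma 1, and $a_j=f_j(R)$, as required.
\v
{\bf 2.} We now consider the solution with buffer. Put $\xi=s-s^*$ and $y_j=Q_j-q_j$ for $j=3,4$, so that $\dot y_j=a_j-g_j(s)$.

On $[0,1]$ we have $\omega_j\ge g_j(s^*)$ for all $j\in\O$. By (\ref{sdot}), $\ve\dot\xi\ge\beta|\xi|$ when $\xi<0$, and hence $\int_0^1\xi^-dt\le C\ve$. Moreover
\[\int_0^1\big(g_3(s)-g_3(s^*)\big)dt~=~y_3(0)-y_3(1)~\le~M\ve,\]
and the integrand is at least $c\,\xi$ when $\xi\ge0$. It follows that
\bel{init}\int_0^1|\xi|\,dt\le C\ve,\qquad\qquad|y_3|+|y_4|\le C\ve\quad\hbox{on }[0,1].\eeq

Let $z_j=\min\{q_j,Q_j\}$ for $j=3,4$, and $z_j=q_j$ for the other outgoing roads. Where $z_j>0$ we have $\bar f_j=f_j^{max}$. Therefore, for a.e.~$t\ge0$,
\bel{zj}z_j>0\qquad\Longrightarrow\qquad\dot z_j~\le~g_j\big(s^*+\max\{\xi,\xi_0\}\big)-f_j^{max}~\le~-c+C(\xi-\xi_0)^+.\eeq
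By (\ref{init}) and (\ref{zj}), the set of times in $[0,1]$ where some $z_j$ is positive has measure $O(\ve)$. So there is $t^*\in[0,1]$ at which all $z_j$ vanish and $|\xi|\le C\ve$.

By (\ref{zj}), the $z_j$ remain zero as long as $|\xi|\le\xi_0$. During this time $q_j=y_j^-$ and $Q_j=y_j^+$ for $j=3,4$, and
\bel{sys}\dot y_j=G_j(\sigma_j)-G_j(\xi),\qquad y_3^-+y_4^-=\ve(q^*-\xi),\qquad\ve\dot\xi=\sum_{j\,:\,y_j<0}\big(G_j(\sigma_j)-G_j(\xi)\big).\eeq
The last sum is never empty. Hence
\bel{xi}\ve{d\over dt}|\xi|\le-\beta\big(|\xi|-|\sigma|\big)\quad\hbox{if }|\xi|>|\sigma|,\qquad\quad\ve{d\over dt}|\xi|\le-\beta|\xi|+C|\sigma|\quad\hbox{always}.\eeq
We conclude that (\ref{sys}) holds for all $t\ge t^*$, and that $|\xi(1)|\le C\ve$.
\v
{\bf 3.} Introduce the coordinates
\[u={y_3\over\alpha_3}-{y_4\over\alpha_4}\,,\qquad\qquad v={y_3\over\beta_3}-{y_4\over\beta_4}\,.\]
The broken line $\Gamma=\{y_3^-+y_4^-=\ve q^*\}$ consists of a segment and two half lines. On the segment, $u$ runs from $-\ve q^*/\alpha_3$ to $\ve q^*/\alpha_4$. As $u$ increases along $\Gamma$, the slope $du/dv$ takes in turn the values
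\[\kappa_4~<~\kappa_0\doteq{1/\alpha_3+1/\alpha_4\over1/\beta_3+1/\beta_4}~<~\kappa_3.\]
We move the origin into the segment. Namely, we set $w=u-\ve p$, with $p$ independent of $\ve$, so that the segment becomes $-\ve d_-\le w\le\ve d_+$, where $d_\pm>0$ and
\bel{dpm}{d_+\over\kappa_3}+{d_-\over\kappa_4}~=~{d_++d_-\over\kappa_0}\,.\eeq
Write $v=\psi(w)$ on $\Gamma$, and let $H_h(w)=\psi^{-1}(\psi(w)+h)$. This is the flow, at time $h$, of the motion whose speed is
\[\kappa_4\quad\hbox{for }w<-\ve d_-,\qquad\kappa_0\quad\hbox{for }-\ve d_-<w<\ve d_+,\qquad\kappa_3\quad\hbox{for }w>\ve d_+.\]
The maps $\psi^{\pm1}$ and $H_h$ are Lipschitz, uniformly in $\ve$ and $h$.

Call an interval $[t',t'']\subset[1,\infty[$ {\it low} if $\sigma_3,\sigma_4\le0$ on it, and {\it high} if $\sigma_3,\sigma_4\ge0$. Its {\it strength} is $h=\int_{t'}^{t''}(\sigma_3-\sigma_4)\,dt$. Suppose that $|\xi(t')|\le\lambda$ and $|\sigma|\le\lambda$ on the interval. Then $|\xi|\le\lambda$ on it by (\ref{xi}), and we claim that
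\bel{move}w(t'')~=~\begin{cases}w(t')+h+O(\ve\lambda)&\hbox{for a low interval},\\ H_h(w(t'))+O(\ve\lambda)&\hbox{for a high interval}.\end{cases}\eeq
On a low interval, (\ref{sys}) gives
\[\dot u=\sigma_3-\sigma_4-(\kappa_3-\kappa_4)\xi^+,\qquad\qquad\ve\dot\xi\le-\beta\xi\quad\hbox{if }\xi>0.\]
Thus $\int\xi^+dt\le\ve\lambda/\beta$, which proves the first case. On a high interval, $\dot v=\sigma_3-\sigma_4+(\kappa_3^{-1}-\kappa_4^{-1})\xi^-$, and in the same way $\int\xi^-dt\le\ve\lambda/\beta$. The point $(y_3,y_4)$ lies within distance $\ve|\xi|$ of $\Gamma$, as one sees by rescaling its negative components. So $v=\psi(w)+O(\ve\lambda)$, and the second case follows.

On an arbitrary interval in $[1,\infty[$, (\ref{sys}) and (\ref{xi}) yield the cruder bound
\bel{crude}|w(t'')-w(t')|~\le~C\ve|\xi(t')|+C\int_{t'}^{t''}|\sigma|\,dt.\eeq
\v
{\bf 4.} In this step we bring $w$ near the origin. From now on, each nonzero control on a low or high interval is a multiple of one fixed nonnegative $\C_c^\infty$ bump, rescaled to that interval.

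Divide $[1,2]$ into $3N$ equal intervals. Take $\sigma_3=0$, and choose $\sigma_4$ so that each successive triple consists of a low interval of strength $\kappa_3h_*$, a high interval of strength $-2h_*$, and a low interval of strength $\kappa_4h_*$. Here $h_*>0$ does not depend on $\ve$, and $\lambda_*\doteq\max_{[1,2]}|\sigma|\le CNh_*$. If $|w|\le C\ve$, then by (\ref{dpm})
\[H_{-2h_*}(w+\kappa_3h_*)+\kappa_4h_*~=~{\kappa_4\over\kappa_3}\,w.\]
By step 2, $|w(1)|\le C\ve$ and $|\xi(1)|\le\lambda_*$. So (\ref{move}) shows that each triple multiplies $w$ by $\kappa_4/\kappa_3<1$, up to an error $O(\ve\lambda_*)$.

On $[2,3]$ we take $\sigma=0$. This is a low interval of strength zero, and therefore
\[|w(3)|~\le~C\ve\big[(\kappa_4/\kappa_3)^N+\lambda_*\big].\]
Set $d=\frac13\min\{d_+,d_-\}$. Choosing $N$ large and then $h_*$ small, and using (\ref{xi}) on $[2,3]$, we obtain
\bel{w3}|w(3)|\le d\ve,\qquad\qquad|\xi(3)|\le e^{-\beta/\ve},\eeq
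for every choice of the initial queues.
\v
{\bf 5.} We now define the controls on $[3,4]$. Fix $\kappa',\kappa''$ with
\[\kappa_4<\kappa'<\kappa_0<\kappa''<\kappa_3,\]
and let $\eta$ be the smallest of the four gaps in this chain. Fix $b\in\,]0,1[$ with $b(2+\eta/2)\ge2$. For a small $h_0>0$ and $\ell\ge1$, set
\[t_\ell=3+1/\ell,\qquad\qquad h_\ell=h_0b^\ell.\]
Take $\sigma_4=0$. Choose $\sigma_3$ so that the first half of $[t_{\ell+1},t_\ell]$ is high with strength $h_\ell$, and the second half is low with strength $-\kappa^{(\ell)}h_\ell$. The numbers $\kappa^{(\ell)}\in\{\kappa',\kappa''\}$ will be selected in step 7, and no constant depends on them.

On $[t_{\ell+1},t_\ell]$, each derivative of $G_3(\sigma_3)$ is bounded by $h_\ell$ times a polynomial in $\ell$. So this function is $\C^\infty$ also at $t=3$, and it is small in $\C^1$ when $h_0$ is small. Moreover $|\sigma|\le C\ell^2h_\ell$ on $[3,t_\ell]$.

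Let $w_\ell=w(t_{\ell+1})$ for $\ell\ge0$. By (\ref{xi}), (\ref{move}) and (\ref{w3}),
\bel{rec}w_{\ell-1}~=~H_{h_\ell}(w_\ell)-\kappa^{(\ell)}h_\ell+O\big(\ve\ell^2h_\ell+\ve e^{-\beta/\ve}\big).\eeq
Let $\bar\ell=\bar\ell(\ve)$ be the first index with $h_{\bar\ell}\le\delta\ve$. By (\ref{crude}) and (\ref{w3}) we can fix $\delta\in\,]0,d/2]$, independent of $\ve$, so that
\bel{start}|w_{\bar\ell}|~\le~d\ve+C\ve e^{-\beta/\ve}+C\sum_{\ell>\bar\ell}h_\ell~\le~2d\ve.\eeq
Since $\bar\ell=O(\log(1/\ve))$ and $h_{\bar\ell}>b\delta\ve$, the error in (\ref{rec}) is at most $\eta h_\ell/2$ for all $1\le\ell\le\bar\ell$. Finally, fix an integer $N_0\geq 1$ with $\delta b^{1-N_0}\ge d_++d_-$. Then
\bel{big}h_\ell~\ge~\ve(d_++d_-)\qquad\hbox{for }\ell\le\bar\ell-N_0.\eeq
\v
{\bf 6.} The outcome is decided by the block of indices $B(\ve)=\{\ell\,;~\bar\ell-N_0<\ell\le\bar\ell\}$.
\v
{\bf Claim.} {\it If $\kappa^{(\ell)}=\kappa'$ for all $\ell\in B(\ve)$, then $w_\ell\ge2h_\ell-\ve d_-$ for $0\le\ell\le\bar\ell$. If $\kappa^{(\ell)}=\kappa''$ for all $\ell\in B(\ve)$, then $w_\ell\le-2h_\ell+\ve d_+$ for $0\le\ell\le\bar\ell$.}
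\v
Both statements hold for $\ell=\bar\ell$, by (\ref{start}). We proceed by downward induction, following the trajectory $h\mapsto H_h(w_\ell)$ for $0\le h\le h_\ell$.

CASE 1: $\kappa^{(\ell)}=\kappa'$ on $B(\ve)$. The trajectory stays above $2h_\ell-\ve d_-$. For $\ell\in B(\ve)$ its speed is therefore at least $\kappa_0$. For smaller $\ell$ it stays above $\ve d_+$ by (\ref{big}), and its speed is $\kappa_3$. In both situations the speed is at least $\kappa^{(\ell)}+\eta$. By (\ref{rec}) and the choice of $b$,
\[w_{\ell-1}~\ge~w_\ell+{\eta\over2}h_\ell~\ge~\Big(2+{\eta\over2}\Big)h_\ell-\ve d_-~\ge~2h_{\ell-1}-\ve d_-.\]

CASE 2: $\kappa^{(\ell)}=\kappa''$ on $B(\ve)$. All speeds are less than $1$, so the trajectory stays below $-h_\ell+\ve d_+$. For $\ell\in B(\ve)$ its speed is at most $\kappa_0$. For smaller $\ell$ it stays below $-\ve d_-$ by (\ref{big}), and its speed is $\kappa_4$. In both situations the speed is at most $\kappa^{(\ell)}-\eta$. Hence
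\[w_{\ell-1}~\le~w_\ell-{\eta\over2}h_\ell~\le~-2h_{\ell-1}+\ve d_+.\]
This proves the claim.
\v
{\bf 7.} Extract from $\ve_\nu$ a subsequence along which the blocks $B(\ve_\nu)$ are disjoint. On these blocks let $\kappa^{(\ell)}$ be alternately $\kappa'$ and $\kappa''$, and take $\kappa^{(\ell)}=\kappa'$ elsewhere. This completes the definition of the data.

For $t\ge4$ we have $\sigma=0$, so $u(t)=w_0+O(\ve)$ by (\ref{crude}). The claim now gives
\bel{osc}\liminf_{\nu\to\infty}u^{\ve_\nu}(t)~\le~-2h_0~<~2h_0~\le~\limsup_{\nu\to\infty}u^{\ve_\nu}(t).\eeq
On the other hand, $y_j=A_j-F_j+O(\ve)$. For $X>\hat\lambda t$, conservation of cars shows that $F_j(t)-\int_0^X\rho_j^\ve(t,x)\,dx$ does not depend on $\ve$. So (\ref{osc}) is incompatible with weak convergence of the densities, which proves (ii). Applying Theorem 1 to two subsequences which realize the two limits in (\ref{osc}), we obtain two different LRS solutions. This proves (iii).\endproof
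\v
{\bf Remark 2.} The source of the instability is visible without a buffer. If road $4$ is the bottleneck, then $s=s^*$, and during the $\ell$-th oscillation $Q_3$ grows by $\alpha_3(\kappa_3-\kappa^{(\ell)})h_\ell>0$. If road $3$ is the bottleneck, then $s=s^*+\sigma_3$, and $Q_4$ grows by $\alpha_4(\kappa^{(\ell)}-\kappa_4)h_\ell>0$. Each regime thus reinforces itself. The buffer chooses between them according to the shape of the oscillations of size $h_\ell\approx\ve$.

\section{Proof of Theorem 3}

By Theorem 1 and (\ref{VF}), it suffices to compare the functions $F_k$. Let $\tilde\rho$ be an LRS solution, and $\tilde s(t)=\bar s(\tilde\omega(t))$. Let $\rho$ be a second solution with the same data, either with buffer or of LRS type. In the latter case we set $s=\bar s(\omega)$, $\ve=0$ and $q=0$. Put
\[D_i~=~F_i-\tilde F_i~=~\tilde Q_i-Q_i,\qquad\qquad\phi_i(s)=\min\{f_i^{max},c_is\}.\]
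For each solution $\bar f_i\le\phi_i(s)$, with equality where its backlog is positive. Therefore, for a.e.~$t$,
\bel{D}\dot D_i\le\phi_i(s)-\phi_i(\tilde s)\quad\hbox{if }D_i>0,\qquad\qquad\dot D_i\ge\phi_i(s)-\phi_i(\tilde s)\quad\hbox{if }D_i<0.\eeq
We shall use that two Lipschitz functions have the same derivative a.e.~on the set where they coincide.
\v
{\bf 1.} Assume (a), write $\theta_{ij}=\theta_j$, and let $\rho$ be an LRS solution. Set $P=\sum_iD_i^+$ and $N=\sum_iD_i^-$. By (\ref{D}), $\dot P\le0$ if $s\le\tilde s$, and $\dot N\le0$ if $s\ge\tilde s$. We show that $\max\{P,N\}$ does not increase.

Where $P=N$, the two derivatives agree and one of them is nonpositive. Where $P>N$, only the case $s>\tilde s$ needs attention. Then $\tilde s<M$, so by (\ref{act}) there is $j$ with $\dot{\tilde F}_j=\tilde\omega_j$. Since $\tilde Q_j=Q_j+\theta_j(P-N)>0$, Lemma 1 gives $\dot{\tilde F}_j=f_j^{max}\ge\dot F_j$. This means that $\dot P-\dot N\le0$, and so $\dot P\le\dot N\le0$. The case $N>P$ is symmetric. Hence $P\equiv N\equiv0$, and the LRS solution is unique.
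\v
{\bf 2.} Assume (b), and let $s^\sharp<M$ be the common value of $f_i^{max}/c_i$. Then $\phi_i(s)=c_i\mu$, where $\mu=\min\{s,s^\sharp\}$. We claim that each of the two solutions satisfies, for a.e.~$t$,
\bel{mu}\mu<s^\sharp\qquad\Longrightarrow\qquad Q_j=0\quad\hbox{for some }j\in\O.\eeq
For an LRS solution, (\ref{act}) and (\ref{cap}) give $j$ with $\omega_j=\sum_i\theta_{ij}\bar f_i<f_j^{max}$, and so $Q_j=0$. For a solution with buffer, $\bar f_j=f_j^{max}$ wherever $q_j$ and $Q_j$ are both positive. By (\ref{cap}), neither of them increases there. Since $Q_j(0)=0$, it follows that $\min\{q_j,Q_j\}\equiv0$. If $\mu<s^\sharp$, then some $q_j$ is positive, which proves (\ref{mu}).

By (\ref{Fj}), $\sum_i\theta_{ij}D_i=\tilde Q_j-Q_j+q_j(t)-q_j(0)$. Together with (\ref{mu}), this yields
\bel{sign}\mu>\tilde\mu~\Longrightarrow~\min_j\sum_i\theta_{ij}D_i\le M\ve,\qquad\quad\mu<\tilde\mu~\Longrightarrow~\max_j\sum_i\theta_{ij}D_i\ge-M\ve.\eeq
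\v
{\bf 3.} Now set $P=\max_iD_i^+/c_i$ and $N=\max_iD_i^-/c_i$. By (\ref{D}),
\bel{PN}\dot P\le\mu-\tilde\mu\quad\hbox{if }P>0,\qquad\qquad\dot N\le\tilde\mu-\mu\quad\hbox{if }N>0.\eeq
Let $c_*=\min_{i,j}\theta_{ij}c_i$, $c^*=\sum_ic_i$ and $\eta=c_*/(2c^*)\le1/2$. Consider
\[W~=~\max\big\{P+N,~(1+\eta)P,~(1+\eta)N\big\}.\]
We show that $\dot W\le0$ a.e.~on the set where $W>3M\ve/c_*$.

If $W=P+N$, then $N\ge\eta P$ and $P\ge\eta N$. Both are thus positive, and $\dot W\le0$ by (\ref{PN}). If $W=(1+\eta)P$, then $N\le\eta P$, and for every $j$
\[\sum_i\theta_{ij}D_i~\ge~c_*P-c^*N~\ge~c_*P/2~>~M\ve.\]
By (\ref{sign}), $\mu\le\tilde\mu$, and so $\dot W\le0$ by (\ref{PN}). The case $W=(1+\eta)N$ is symmetric.

Since $W(0)=0$, we obtain $|D_i(t)|\le3c_iM\ve/c_*$ for all $t\ge0$. For $\ve=0$ this is uniqueness. For $\ve>0$ it gives (\ref{rate}), by (\ref{Fj}) and (\ref{VF}).\endproof

\section{Proof of Theorem 4}

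We show that uniqueness can only be lost if the curve $t\mapsto a(t)$ oscillates infinitely often around one of finitely many hyperplanes. We then rule this out for the data in (i).
\v
{\bf 1.} For a vector $e\in\prod_k[0,f_k^{max}]$ put $s_i=e_i/c_i$. By the {\it type} of $e$ we mean the following information:
\begin{itemize}
\item the ordering of the numbers $s_i$;
\item the set $\I^f=\{i\,;~s_i\le\bar s(e)\}$;
\item if $\I^f\ne\I$, the set of $j\in\O$ with $\Lambda_j(e)=e_j$, which is nonempty by (\ref{act}).
\end{itemize}
For $S\subsetneq\I$, let
\[\sigma_{j,S}~=~{e_j-\sum_{l\in S}\theta_{lj}e_l\over\sum_{l\notin S}\theta_{lj}c_l}\,.\]
Then $i\in\I^f$ if and only if $s_i\le\min_j\sigma_{j,S}$ for $S=\{l\,;~s_l<s_i\}$. The third set consists of the indices $j$ which minimize $\sigma_{j,\I^f}$. So the type is determined by the signs, in $\{-,0,+\}$, of finitely many linear functions of $e$.

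In these functions, replace each $e_k$ by either $a_k$ or $f_k^{max}$, in all possible ways. This produces a finite family $\cal F$ of affine functions of $a=(a_k)$, depending only on the junction. We consider the following condition on the data.
\begin{itemize}
\item[{\bf (C)}] {\it For each $t_0\ge0$ and $\Phi\in{\cal F}$, the sign of $\Phi(a(t))$ is a.e.~constant on some interval $]t_0,t_0+h[$.}
\end{itemize}

{\bf 2.} We prove that (C) implies uniqueness. Suppose that two LRS solutions coincide up to time $t_0$. Let $e_k(t)=f_k^{max}$ if $Q_k(t_0)>0$, and $e_k(t)=a_k(t)$ otherwise. Choose $h>0$ so that, on $]t_0,t_0+h[$, the type of $e(t)$ is a.e.~constant and the backlogs which are positive at $t_0$ remain positive. It suffices to show that either solution satisfies $\bar f=\Lambda(e)$ on this interval.

By Lemma 1, $\omega_k\ge e_k$ there. Moreover
\bel{star}\bar f_k\ge e_k\quad\hbox{a.e.}\qquad\Longrightarrow\qquad\bar f_k=\omega_k=e_k\quad\hbox{a.e.}\eeq
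This is clear if $Q_k(t_0)>0$. Otherwise $\dot Q_k=e_k-\bar f_k\le0$, and so $Q_k\equiv0$.

Relabel the roads so that $s_1\le\dots\le s_m$ and $\I^f=\{1,\dots,p\}$. Assume by induction that $\omega_l=e_l$ for all $l<i$. Then
\bel{same}\gamma_l(\sigma;\omega)=\gamma_l(\sigma;e)\qquad\hbox{for all }l\in\I\hbox{ and all }\sigma\le s_i.\eeq
If $i\le p$, take $\sigma=s_i\le\bar s(e)$. Since $\omega_j\ge e_j$, (\ref{bars}) gives $\bar s(\omega)\ge s_i$. Hence $\bar f_i\ge e_i$, and $\bar f_i=\omega_i=e_i$ by (\ref{star}). This completes the induction, and settles the case $p=m$.

If $p<m$, apply (\ref{same}) with $i=p+1$ and $\sigma=\bar s(e)$. We find $\bar s(\omega)\ge\bar s(e)$, and so $\bar f_l\ge\Lambda_l(e)$ for all $l\in\I$. Take $j$ with $\Lambda_j(e)=e_j$ a.e.~on the interval. Then $\bar f_j\ge e_j$, and (\ref{star}) gives $\bar f_j=e_j$. Since $\theta_{lj}>0$, this forces $\bar f_l=\Lambda_l(e)$ for all $l$.
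\v
{\bf 3.} Let the data be piecewise constant, and consider one road. The function $tL(-y/t)$ has a positive mixed derivative for $y<0$. Hence any selection $y(t)$ of minimizers in (\ref{A}) is nonincreasing. On a right neighborhood of a given $t_0\ge0$, one of the following therefore holds.
\begin{itemize}
\item The point $y(t)$ equals $0$, or stays in an open interval where $\rho^\dm$ is constant. Then $a(t)$ is constant, equal to $f^{max}$ or to the flux of that state.
\item The point $y(t)$ equals a jump point $-z<0$. Then $t_0>0$, and $a(t)=\Theta(z/t)$ with $\Theta=f\circ r$. This function is $\C^1$, and $\Theta'(p)=p\,r'(p)<0$ for $p>0$.
\end{itemize}
Thus, to the right of $t_0$, each $\Phi(a(t))$ coincides a.e.~with one of finitely many functions
\[\Psi(t,z)~=~\lambda_0+\sum_k\lambda_k\Theta_k(z_k/t),\]
where $z_k$ is the distance from the node of one of the jumps on road $k$. The list of these functions does not depend on the positions of the jumps.

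If all $\lambda_k$ with $k\ge1$ vanish, as is the case for $t_0=0$, then $\Psi$ is constant. Otherwise $\partial\Psi/\partial z_k\ne0$ for some $k$. With the other positions fixed, the equation $\Psi=0$ is then equivalent to $z_k=Z(t)$, where $Z$ is a $\C^1$ function on an open subset of $]0,\infty[$. By Sard's theorem, almost every $z_k$ is a regular value of $Z$. For such a value, all zeros of $t\mapsto\Psi(t,z)$ are simple. By Fubini's theorem, (C) holds for almost every position of the jumps.

If the fluxes are analytic, then $\Psi(\cdot,z)$ is analytic at $t_0$, and (C) holds for every position. This proves (i).
\v
{\bf 4.} Piecewise constant data are dense in $X_K$, and moving their jumps does not change the total variation. By (i), the data with a unique LRS solution are dense in $X_K$.

Fix a complete metric on $\C([0,\infty[\,;\L^1_{loc})$ inducing our notion of convergence. For $N\ge1$, let $U_N$ be the set of data in $X_K$ with the following property: there are a neighborhood and an $\ve_0>0$ such that all solutions with data in this neighborhood, with $0<\ve<\ve_0$ and with any initial queues, form a set of diameter at most $1/N$. The set $U_N$ is open. By Theorem 1, it contains all data with a unique LRS solution. By Baire's theorem, $\bigcap_NU_N$ is a dense $G_\delta$. For data in this set, $\rho^\ve$ has a limit as $\ve\to0$, independent of the initial queues. By Theorem 1, this limit is an LRS solution.\endproof

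\end{document}
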